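\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\MPV}{\mathcal{MPV}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Non-standard relations among double logarithms\\ at roots of unity}
\author{Claude}
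\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Zhao found non-standard relations among the weight two multiple polylogarithm
values at $N$th roots of unity for each $N$ from 10 to 48 other than the powers
of primes $p\ge5$, and conjectured that this pattern continues. We prove that it
does when $N$ is divisible by 2, 3 or 5. On the other hand, for every $k$ and
almost all $N$ with $k$ prime factors, we prove that every motivic relation of
weight two is standard, and we obtain the exact motivic dimension. For $N=pq$,
with $p<q$ sufficiently large primes, we count the non-standard motivic relations
exactly. They occur only if $q=p+2$, $q=p^2\pm p+1$ or $q=p^2\pm3p+1$.

\section{Introduction}

A multiple polylogarithm value (MPV) of level $N$ and weight $w=s_1+\dots+s_n$
is a number
$$Li_{s_1,\dots,s_n}(\zeta_1,\dots,\zeta_n)=\sum_{k_1>\dots>k_n>0}
\frac{\zeta_1^{k_1}\cdots\zeta_n^{k_n}}{k_1^{s_1}\cdots k_n^{s_n}},
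\qquad \zeta_j^N=1,\quad (s_1,\zeta_1)\ne(1,1).$$
Write $\MPV(w,N)$ for the $\Q$-span of these numbers and $d(w,N)$ for its
dimension. The \emph{standard relations} among them are those of Racinet
\cite{Rac}: the regularized double shuffle and distribution relations and the
weight one relations, together with their products by MPVs. Let $r(N)$ be the
dimension of the space of linear relations among motivic MPVs of weight 2 and
level $N$, modulo the standard ones. Motivic relations hold among the numbers
themselves, and Grothendieck's period conjecture says that there are no others.

Following Zhao \cite{Z1}, call $N$ \emph{non-standard} if $N\ge4$ and $N$ is not
a power of a prime $p\ge5$. Using the work of Goncharov \cite{G1} and machine
computation, he obtained the following.

\begin{prop}\label{prop:Z}
\emph{(\cite[Theorems 1 and 3]{Z1}, \cite{Z2})}
For a prime $p\ge5$ one has $r(p)=0$ and $d(2,p)\le(5p+7)(p+1)/24$.
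For non-standard $N$ with $10\le N\le48$ one has $r(N)>0$.
\end{prop}

Part of Conjecture 1 of \cite{Z1} is that non-standard relations of weight two
exist at every non-standard level $N\ge10$. Since then, Deligne \cite{Del} has
determined the motivic dimensions for $N=2,3,4,8$, and Hirose \cite{Hir} for all
powers of 2 and 3; the latter paper also discusses weight two at other levels.
Au \cite{Au} has constructed non-standard relations at small levels from
$S$-unit equations.

In this note we extend both halves of Proposition~\ref{prop:Z}. Let $\nu(N)$ be
the number of primes dividing $N$, let $\varphi$ be Euler's function, and put
$\psi(N)=N\prod_{p\mid N}(1+1/p)$. In Theorem~\ref{thm:all} we show that, for
all $N\ge4$, the bound on $d(2,N)$ given by the standard relations is exactly
\begin{equation}\label{equ:B}
B(N)=\binom{\varphi(N)/2+\nu(N)+1}{2}+\frac{\varphi(N)\psi(N)}{12}.
\end{equation}
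Thus the motivic dimension is $B(N)-r(N)$. We deduce that $r(N)>0$ for every
non-standard $N\ge10$ divisible by 2, 3 or 5.

Levels without small prime factors behave in the opposite way.
Theorem~\ref{thm:gen} says that $r(p_1\cdots p_k)=0$ unless the primes satisfy
one of finitely many polynomial congruences, depending only on $k$. So
$r(N)=0$ for almost all $N$ with $k$ prime factors. The weight two part of
Zhao's conjecture is therefore false for motivic values, and false for the
numbers if the period conjecture holds. For two large primes,
Theorem~\ref{thm:pq} finds all the exceptions and computes $r(pq)$. The simplest
exceptions are the twin primes, for which $r(pq)=(p-1)(q-1)/4$.

Our starting point is Goncharov's description of double logarithms in terms of
$\GL_2(\Z)$ \cite{G1}. At composite level the difficulty is that the relations
among cyclotomic numbers are not stable under this group. We use Selberg's
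spectral gap to show that a non-standard relation must be built from boundedly
many functions of a very simple kind, and then argue algebraically. We do not
obtain a formula for $r(N)$ at every level, and the constants in
Theorems~\ref{thm:gen} and~\ref{thm:pq} are not made explicit.

\section{The motivic setup in weight two}

Let $N\ge4$, $A=\Z/N\Z$ and $\zeta=e^{2\pi i/N}$. We often omit the argument
$N$ of $\varphi,\psi,\nu$. For $x\in A-\{0\}$ let $[x]$ be the class of
$1-\zeta^x$ in $\Q(\zeta)^\times\otimes\Q$, and put $[0]=0$. By Bass's theorem
\cite{Bass} the span $E$ of these classes has dimension $\varphi/2+\nu-1$, and is
presented by the relations $[0]=0$, $[x]=[-x]$ and
\begin{equation}\label{equ:Bass}
[px]=\sum_{pt=0}[x+t]\qquad(p\mid N\text{ prime},\ px\ne0).
\end{equation}

Let $\calH=\bigoplus\calH_w$ be the algebra of effective motivic periods of the
category $\mathrm{MT}(\Q(\zeta))_E$ of \cite{DG}; see \cite{Gla} for this
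language. Let $\calF_w$ be the $\Q$-space generated by symbols for the MPVs of
weight $w$ and level $N$, modulo the standard relations. We use the following
known facts.

\medskip
I. The MPVs lift to $\calH$, and the lifts satisfy the standard relations
(\cite{G2}, \cite{Rac}, \cite[5.22]{DG}). This gives maps $\calF_w\to\calH_w$,
and $r(N)=\dim\ker(\calF_2\to\calH_2)$.

\medskip
II. $\calH$ is a graded polynomial algebra, and
$\calF_1\cong\calH_1\cong E\oplus\Q\,2\pi i$.

\medskip
III. The kernel of the cobracket $\calH_2/\Sym^2\calH_1\to\bigwedge^2E$ has
dimension $\varphi/2$. It is spanned by the classes $Z_2(x)$ of $Li_2(\zeta^x)$,
subject only to $Z_2(-x)=-Z_2(x)$ and $Z_2(dx)=d\sum_{dt=0}Z_2(x+t)$ for
$d\mid N$ (\cite[6.8]{DG}).

\medskip
IV. By Goncharov's coproduct formula \cite{G3}, the cobracket of
$Li_{1,1}(\zeta^x,\zeta^y)$, shuffle regularized if $x=0$, is up to a fixed sign
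\begin{equation}\label{equ:delta}
\delta\{x,y\}:=[x]\wedge[y]+[y]\wedge[x+y]+[x+y]\wedge[x].
\end{equation}

\section{Standard relations in $\MPV(2,N)$}

Let $W\subset\GL_2(\Z)$ be generated by $(x,y)\mapsto(y,x)$ and
$(x,y)\mapsto(x+y,-y)$. It has order 12, and is the product of $\{\pm1\}$ and
the group of permutations of $(x,y,-x-y)$. A vector $g$ in a representation of
$W$ is \emph{alternating} if $\sigma g=\det(\sigma)g$ for all $\sigma\in W$.
Let $\calD$ be the $\Q$-space generated by symbols $\{\xi\}=\{x,y\}$, for
$\xi=(x,y)\in A^2$, with the relations
\begin{equation}\label{equ:D}
\{\sigma\xi\}=\det(\sigma)\{\xi\}\quad(\sigma\in W),\qquad
\{p\xi\}=\sum_{p\eta=0}\{\xi+\eta\}\quad(p\mid N\text{ prime}).
\end{equation}

\begin{prop}\label{prop:ker}
Formula \eqref{equ:delta} defines a map $\delta:\calD\to\bigwedge^2E$, and
$$r(N)=\dim\ker\delta,\qquad
\dim\calF_2=\binom{\dim E+2}2+\frac\varphi2+\dim\calD.$$
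\end{prop}

\begin{proof}
By II, the products span a subspace of $\calF_2$ that maps isomorphically onto
$\Sym^2\calH_1$. Work modulo this subspace, and write $Z(x,y)$ and $Z_2(x)$ for
the symbols of $Li_{1,1}(\zeta^x,\zeta^y)$ and $Li_2(\zeta^x)$. The standard
relations become the shuffle relations $Z(x,y)+Z(x+y,-y)=0$, the stuffle relations
$$Z(x,y)+Z(y,x)+Z_2(x+y)=0,\qquad(x,y)\ne(0,0),$$
and the distribution relations in III and \eqref{equ:D}. So the further quotient
by the $Z_2(x)$ is $\calD$.

For $(x,y)\ne(0,0)$ we get $Z(x+y,-x)-Z(x,y)=Z_2(x+y)$. The map
$(x,y)\mapsto(x+y,-x)$ has order 6, and summing over its powers gives
$$Z^+(x)+Z^+(y)+Z^+(x+y)=0,\qquad\text{where } Z^+(x)=Z_2(x)+Z_2(-x).$$
Taking $y=0$ shows that $Z^+(x)=-Z^+(0)/2$ for $x\ne0$. Taking $x=y=1$ then
shows that $Z^+=0$. By III, the span of the $Z_2(x)$ maps isomorphically onto the
kernel of the cobracket. The proposition now follows from IV.
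\end{proof}

\begin{thm}\label{thm:all}
For all $N\ge4$ we have $d(2,N)\le\dim\calF_2=B(N)$ and
\begin{equation}\label{equ:lower}
r(N)\ge\frac{\varphi}{24}\,(2\psi-3\varphi-12\nu+6)-\binom{\nu-1}2.
\end{equation}
The right side is positive for $N=8$ and for every non-standard $N\ge10$
divisible by $2$, $3$ or $5$.
\end{thm}

\begin{proof}
We compute $\dim\calD$ as in Kubert's theory of distributions \cite{Kub}. Expand
a function on $A^2$ as $f(\xi)=\sum_\eta\hat f(\eta)\zeta^{\det(\xi,\eta)}$.
Then $f$ is alternating if and only if $\hat f$ is. The second relation in
\eqref{equ:D} holds for $f$ if and only if
$$\hat f(\eta)=p^{-2}\sum_{p\eta'=\eta}\hat f(\eta')\qquad(p\mid N,\ \eta\in pA^2).$$
Every vector is $d\eta$ with $d\mid N$ and $\eta$ primitive, that is, of order $N$.
By the maximum principle, a solution $\hat f$ is therefore determined by its
values at primitive vectors. These values are arbitrary: for primitive $\eta$
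the function $f(\xi)=\sum d^{-2}\zeta^{\det(\xi,d\eta)}$, summed over all $d\ge1$
whose prime factors divide $N$, is a solution.

So $\dim\calD$ is the dimension of the space of alternating functions on the
$\varphi\psi$ primitive vectors. Each of the six reflections in $W$ fixes
$\varphi$ of these vectors. The non-trivial rotations fix none, since $N\ge4$.
Hence $\dim\calD=\varphi(\psi-6)/12$. This gives $\dim\calF_2=B(N)$, and the
right side of \eqref{equ:lower} is $\dim\calD-\dim\bigwedge^2E$.

Put $c(N)=2\psi-3\varphi-12\nu+6$. Each level in the last assertion is a multiple
of one of the following, where $q$ is prime:
$$\begin{array}{c|ccccccc}
N&8&12&18&27&2q\ (q\ge5)&3q\ (q\ge5)&5q\ (q\ge7)\\ \hline
c(N)&6&18&36&12&3q-9&2q-4&6
\end{array}$$
At these levels $\psi\ge12$ and $\Delta:=2\psi-3\varphi>0$. Multiplying $N$ by a
prime $l$ changes $\Delta$ to $l\Delta$ if $l\mid N$, and to $(l-1)\Delta+4\psi$
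otherwise. Thus $c(N)\ge\max(6,36(\nu-2))$ at all the levels in question. This
settles $\nu\le2$. For $\nu\ge3$ we have $\varphi\ge\nu$, so
$\varphi\,c(N)/24\ge\frac32\nu(\nu-2)>\binom{\nu-1}2$.
\end{proof}

\begin{rem}
Formula \eqref{equ:B} gives $B(p)=(5p+7)(p+1)/24$, $B(25)=116$ and $B(49)=449$,
in agreement with \cite{Z1}. The first non-standard level $N\ge10$ prime to 30
is 77, which lies outside the range computed there.
\end{rem}

\section{Squarefree levels with large prime factors}\label{sec:sqf}

From now on $N$ is squarefree and prime to 6, and coefficients are complex.
Identify a function $g$ on $A^2$ with $\sum g(x,y)\{x,y\}$. Matrices act by
$(\gamma g)(\xi)=g(\gamma^{-1}\xi)$. The map $\delta$ commutes with the action of
$A^\times$. So we may fix an even character $\chi=\prod_{p\mid N}\chi_p$ and
consider only functions with $g(t\xi)=\chi(t)g(\xi)$ for $t\in A^\times$.

Let $V_p$ be the space of such functions on $\F_p^2$ for the character $\chi_p$.
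When $\chi_p=1$, we take this space modulo the relation
$1=\bigl(\prod_{l\ne p}\chi_l(p)^{-1}\bigr)\one_{(0,0)}$, where $\one$ denotes
an indicator function. This accounts for the second relation in \eqref{equ:D}.
Hence the $\chi$-part of $\calD\otimes\C$ is the space of alternating vectors in
$V=\bigotimes_pV_p$.

Define $\chi_p^*$ on $\F_p$ to be $\chi_p$, extended by zero, if $\chi_p\ne1$,
and $\one_0$ if $\chi_p=1$. To $\lambda\in\PP^1(\F_p)$ we attach two vectors of
$V_p$, one constant along the line $x=\lambda y$ and one supported on it:
\begin{align*}
\bc_\lambda&=\chi_p^*(x-\lambda y),&
\bs_\lambda&=\one_0(x-\lambda y)\chi_p^*(y)\qquad(\lambda\ne\infty),\\
\bc_\infty&=\chi_p^*(y),&\bs_\infty&=\one_0(y)\chi_p^*(x).
\end{align*}
We call these vectors \emph{marks}. If $\chi_p=1$, all the $\bs_\lambda$ are
equal and count as one mark $\bs$. Up to scalars, $\GL_2(\F_p)$ permutes the
marks through its action on $\lambda$.

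There is an invariant Hermitian form on $V_p$ for which
\begin{equation}\label{equ:angle}
|\langle m,m'\rangle|\le p^{-1/2}\|m\|\,\|m'\|\qquad\text{for marks }m\ne m'.
\end{equation}
If $\chi_p\ne1$, take the usual form. The $\bc_\lambda$ are then orthogonal of
squared norm $p(p-1)$, the $\bs_\lambda$ are orthogonal of squared norm $p-1$,
and $|\langle\bc_\lambda,\bs_\mu\rangle|\le p-1$. If $\chi_p=1$, the $\bc_\lambda$
form a basis whose sum is a non-zero multiple of $\bs$, and we declare this
basis orthonormal.

Put $\vep=\diag(1,-1)$, $t_p=\diag(p,1)$, $t_p'=\diag(1,p)$ and $\partial=1+\vep$.
The vectors $\bc_\infty$ and $\bs_0$ are eigenvectors of the diagonal matrices
with the same character, and so are $\bc_0$ and $\bs_\infty$. By
\eqref{equ:angle} we can write $V_p=\C\bc_\infty\oplus\C\bc_0\oplus V_p'$, where
$V_p'$ contains $\bs_0,\bs_\infty$ and is stable under the diagonal matrices.
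Define an operator $\rho_p$ on $V$ by
$$\bc_\infty\otimes n\mapsto\bs_0\otimes t_pn,\qquad
\bc_0\otimes n\mapsto\bs_\infty\otimes t_p'n,\qquad
f\otimes n\mapsto f\otimes n\quad(f\in V_p'),$$
where $n\in\bigotimes_{l\ne p}V_l$. Its kernel consists of the vectors
\begin{equation}\label{equ:rel}
\bc_\infty\otimes n+\bc_0\otimes n'-\bs_0\otimes t_pn-\bs_\infty\otimes t_p'n'.
\end{equation}
The operator $\rho_p$ is a sum of three pure tensors. Each acts on $V_p$ by a map
commuting with the diagonal matrices, and on the other factors by a diagonal
matrix. Hence the $\rho_p$ commute with one another.

\begin{lem}\label{lem:rho}
If $g\in V$ is alternating and $\delta g=0$, then $\bigl(\prod_p\rho_p\bigr)\partial g=0$.
\end{lem}

\begin{proof}
Lift $g$ to an alternating function. Then $\delta g=3\sum g(x,y)[x]\wedge[y]$, so
$\sum\partial g(x,y)[x]\otimes[y]=0$. The function $\partial g$ is even in each
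variable and vanishes when $x=0$ or $y=0$. It is therefore a combination of the
relations \eqref{equ:Bass}, applied in one variable at a time.

The relations for $p$ in the first variable have the form
$f(y)\otimes n-\one_0(x)f(y)\otimes t_pn$, where $f=\chi_p^*$, or else
$\chi_p=1$ and $f=1$. The first kind is of the form \eqref{equ:rel}. So is the
second, which equals $\bs\otimes t_p't_pn-\bc_0\otimes t_pn$ in $V$. The same
holds in the second variable by symmetry.
\end{proof}

Now fix $k$, and let $(N,\chi)$ run through a sequence with $N=p_1\cdots p_k$ and
every $p_j\to\infty$. Write $V_j,\chi_j,\rho_j,t_j,t_j'$ for the objects attached
to $p_j$. Fix a non-principal ultrafilter on the sequence and replace all objects
by their ultraproducts, without changing notation. The scalars become the
ultrapower of $\C$. The field $\F_{p_j}$ becomes a field $K_j$ of characteristic
zero, in which each $p_i$ with $i\ne j$ defines a non-zero element.

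Let $\Omega_j=\Omega_j^c\sqcup\Omega_j^s$ be the set of marks in $V_j$. Each of
the two parts is a copy of $\PP^1(K_j)$, except that $\Omega_j^s$ is a point if
$\chi_j=1$. By \eqref{equ:angle}, a finite set $Z\subset\Omega_j$ is linearly
independent; let $U_j(Z)$ be its span. For $Y\subset\Omega_j$ put
$$U_j(Y)=\varinjlim_{Z\subset Y}U_j(Z),\qquad U_j=U_j(\Omega_j),\qquad
\bar V_j=\varinjlim_ZV_j/U_j(Z).$$
A tensor product of such spaces and of spaces $V_j$ always has the following
meaning: fix the finite sets, form the tensor product at each term of the
sequence, take the ultraproduct, and pass to the direct limit. For such a product
$X$ of factors with indices other than $j$, the sequence
$$0\to U_j\otimes X\to V_j\otimes X\to\bar V_j\otimes X\to0$$
is exact, and $U_j(Y)\otimes X=\bigoplus_{m\in Y}m\otimes X$.

\begin{lem}\label{lem:gap}
The space $\bar V_1\otimes\dots\otimes\bar V_k$ has no non-zero
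$\SL_2(\Z)$-invariant vector.
\end{lem}

\begin{proof}
Let $S$ consist of $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and their inverses.
These generate a free group $\Lambda$ of finite index in $\SL_2(\Z)$, which maps
onto $\SL_2(\Z/N\Z)$ for odd $N$. We use Selberg's theorem \cite{Sel} in the
following form (see \cite[\S\S4.3, 4.4]{Lub}). There is an absolute constant
$c>0$ such that, for odd $N$ and any vector $h$ in a unitary representation of
$\SL_2(\Z/N\Z)$, the number $\max_{s\in S}\|sh-h\|$ is at least $c$ times the
distance from $h$ to the invariant vectors.

For a tuple $Z=(Z_j)$ of finite sets of marks, let $P(Z)$ be the sum over $j$ of
$U_j(Z_j)\otimes\bigotimes_{i\ne j}V_i$. An invariant vector is represented by
some $g\in V$ with $sg-g\in P(Z)$ for all $s\in S$ and some $Z$. We include $\bs$
in $Z_j$ if $\chi_j=1$. Put $O_j=\Lambda Z_j$, regarded as a Schreier graph.
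The stabilizer in $\Lambda$ of a point of $\PP^1(K_j)$ is solvable, hence cyclic,
so its orbit contains at most one circuit. After adding finitely many points to
$Z_j$, we may thus assume that $O_j-Z_j$ is a forest. Put
$$P=P(Z),\qquad\calS=\{h\in V: sh-h\in P+sP\text{ for all }s\in S\}.$$
Then $\calS$ contains $g$ and $P$. Let $Z_j'$ be the set of points of $O_j$ within
distance $2\sum_i|Z_i|$ of $Z_j$. It suffices to show that $\calS\subset P(Z')$.

Suppose not. At almost every term of the sequence choose a unit vector
$h\in\calS$ orthogonal to $\calS\cap P(Z')$. Regard $h$ as an element of the
Hilbert space $H$ of bounded sequences modulo those tending to zero along the
ultrafilter. By \eqref{equ:angle}, the projections onto the subspaces
$m\otimes\bigotimes_{i\ne j}V_i$, $m\in O_j$, are mutually orthogonal on $H$.
Label by $*$ the projection complementary to their sum. Projections for
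different $j$ commute, so
$$H=\bigoplus_mH_m,\qquad m\in\prod_j(O_j\cup\{*\}),\qquad
\gamma H_m=H_{\gamma m}\quad(\gamma\in\Lambda).$$
Call $m$ \emph{blocked} if $m_j\in Z_j$ for some $j$. Since
$P^\perp=\bigotimes U_j(Z_j)^\perp$, the image of $P$ in $H$ is the sum of the
$H_m$ with $m$ blocked. Thus $h_m=0$ for blocked $m$. In the same way, $h\in\calS$
gives $h_{sm}=sh_m$ whenever neither $m$ nor $sm$ is blocked.

In particular $h_{(*,\dots,*)}$ is $\Lambda$-invariant. The invariant vectors of
$V$ are zero unless all $\chi_j=1$, in which case they are the multiples of
$\bs\otimes\dots\otimes\bs\in P$. So $h_{(*,\dots,*)}=0$ by Selberg's theorem.

Take any other $m$ with $h_m\ne0$. Let $T$ be its connected component in the
Schreier graph with the blocked points removed. The norm of the components of $h$
is constant on $T$, so $T$ is finite. For each $j$ with $m_j\ne*$, the projection
$T\to O_j-Z_j$ is an immersion into a forest. Hence it is injective, and $T$ is a
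tree. There are then $2|T|+2$ edges leaving $T$. Each projects, for some $j$, to
an edge ending in $Z_j$. So $2|T|+2\le4\sum_i|Z_i|$, and some projection of $T$
lies in $Z_j'$.

Lift $T$ to a subtree $\tilde T$ of $\Lambda$ containing 1, with $T=\tilde Tm$.
Represent $h_m$ by a vector $f\in V$ whose $j$th factor is the mark $m_j$ whenever
$m_j\ne*$. Then $h'=\sum_{\gamma\in\tilde T}\gamma f$ lies in $P(Z')$. After
cancellation, $sh'-h'$ consists of terms $s\gamma f$ with $s\gamma m$ blocked and
terms $-\gamma f$ with $s^{-1}\gamma m$ blocked. These lie in $P$ and $sP$
respectively, so $h'\in\calS$. Therefore
$0=\langle h,h'\rangle=|T|\,\|h_m\|^2$, a contradiction.
\end{proof}

\begin{lem}\label{lem:star}
Let $L$ be a field of characteristic zero, and let
$X=\bigoplus_{\lambda\in\PP^1(L)}X[\lambda]$ be a $\GL_2(\Z)$-module with
$\gamma X[\lambda]=X[\gamma\lambda]$. If $g\in X$ is alternating and
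$\partial g\in X[0]+X[\infty]$, then $g=0$.
\end{lem}

\begin{proof}
The support of $g$ is finite and stable under $W$. It is also stable under
$\vep:\lambda\mapsto-\lambda$, because $g_\lambda+\vep g_{-\lambda}=0$ for
$\lambda\ne0,\infty$. But $W$ and $\vep$ generate $\GL_2(\Z)$, which has no finite
orbit on $\PP^1(L)$.
\end{proof}

\section{Level $p_1\cdots p_k$ case (generic primes)}

\begin{thm}\label{thm:gen}
For each $k\ge1$ there is a constant $C_k$ with the following property. Let
$N=p_1\cdots p_k$ be a product of distinct primes such that
$$F(p_1,\dots,p_{j-1})\not\equiv0\pmod{p_j}\qquad(1\le j\le k)$$
for all non-zero integer polynomials $F$, constants included, whose degree and
coefficients are at most $C_k$ in absolute value. Then $r(N)=0$, and the motivic
MPVs of weight $2$ and level $N$ span a space of dimension $B(N)$. Under
Grothendieck's period conjecture, $d(2,N)=B(N)$ and every linear relation in
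$\MPV(2,N)$ is standard.
\end{thm}

\begin{proof}
If no constant works, take a counterexample for each of the constants
$3,4,5,\dots$, and a character $\chi$ occurring in its $\ker\delta$. In the
ultraproduct of \S\ref{sec:sqf}, the elements $p_1,\dots,p_{j-1}$ of $K_j$ are then
algebraically independent over $\Q$ for each $j$. Put
$\partial_j=\rho_1\cdots\rho_j\partial$. By Lemma~\ref{lem:rho}, we reach a
contradiction if we show that $\partial_k$ is injective on alternating vectors.

For $j<k$, the rational function field $F_j=\Q(p_1,\dots,p_j)$ embeds in $K_i$ for
all $i>j$. Let $G_j\subset\GL_2(F_j)$ be generated by $\GL_2(\Z)$ and
$t_1,\dots,t_j$. The operator $\partial_j$ acts on every space
\begin{equation}\label{equ:X}
X=V_1\otimes\dots\otimes V_j\otimes X_{j+1}\otimes\dots\otimes X_k
\end{equation}
in which each $X_i$ is $V_i$, $\bar V_i$, or $U_i(Y_i)$ with $Y_i$ stable under
$G_j$. It commutes with inclusions and projections in the factors $X_i$.

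Suppose that one factor is $U_i(Y_i)$, and that we are given a field
$L\supset F_j$ and a $G_j$-equivariant map $Y_i\to\PP^1(L)$. Then
$X=\bigoplus_{\lambda\in\PP^1(L)}X[\lambda]$. We call this a \emph{grading} of $X$.

\medskip\noindent
{\bf Claim A$_j$} ($0\le j<k$). Let $X$ as in \eqref{equ:X} have a grading.
If $g\in X$ is alternating and $\partial_jg\in X[0]+X[\infty]$, then $g=0$.

\medskip
Claim A$_0$ is Lemma~\ref{lem:star}. Let $j\ge1$ and write $X=V_j\otimes X'$. The
part of $\partial_{j-1}g$ in degrees $\lambda\in L^\times$ is killed by $\rho_j$.
By \eqref{equ:rel},
\begin{equation}\label{equ:step}
\partial_{j-1}g\equiv\bc_\infty\otimes n+\bc_0\otimes n'
-\bs_0\otimes t_jn-\bs_\infty\otimes t_j'n'\pmod{X[0]+X[\infty]},
\end{equation}
where $n,n'\in X'$ are supported in degrees in $L^\times$. Applying A$_{j-1}$ to
$\bar V_j\otimes X'$ shows that $g\in U_j\otimes X'$. Write $g=g^c+g^s$ according
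to the type of the mark in $U_j$.

Call $\lambda\in\PP^1(L)$ \emph{far} if it is not in $\PP^1(F_{j-1})$. This
property is invariant under $G_{j-1}$. So the far parts $g^c_{\rm far}$ and
$g^s_{\rm far}$ are alternating, and
$$\partial_{j-1}g^c_{\rm far}=\bc_\infty\otimes n_{\rm far}+\bc_0\otimes n'_{\rm far}.$$
Apply A$_{j-1}$ with the grading given by $\Omega_j^c=\PP^1(K_j)$. We get
$g^c_{\rm far}=0$, so $n$ and $n'$ are supported in $F_{j-1}^\times$. Then $t_jn$
and $t_j'n'$ are supported in $p_jF_{j-1}^\times$ and $p_j^{-1}F_{j-1}^\times$.
These two sets are disjoint and consist of far points. Hence
$$\partial_{j-1}g^s_{\rm far}=-\bs_0\otimes t_jn-\bs_\infty\otimes t_j'n'.$$
Since $p_j$ is transcendental over $F_{j-1}$, there is a place of $L$ that is
trivial on $F_{j-1}$ and sends $p_j$ to 0. If $L'$ is its residue field, it
induces a $G_{j-1}$-equivariant map $\PP^1(L)\to\PP^1(L')$. In the resulting
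grading the right side has degrees 0 and $\infty$. So A$_{j-1}$ gives
$g^s_{\rm far}=0$, whence $n=n'=0$. Now \eqref{equ:step} and A$_{j-1}$, with the
original grading, give $g=0$.

\medskip\noindent
{\bf Claim B$_j$} ($0\le j\le k$). Suppose that each $X_i$ in \eqref{equ:X} is
either $\bar V_i$, or the line $U_i(\Omega_i^s)$ with $\chi_i=1$. If $g\in X$ is
alternating and $\partial_jg=0$, then $g=0$.

\medskip
For $j=0$ we have $\gamma g=\det(\gamma)g$ for all $\gamma\in\GL_2(\Z)$. This
group acts trivially on the factors that are lines. So $g=0$ if all factors are
lines, and otherwise $g=0$ by Lemma~\ref{lem:gap} for the remaining factors.

For $j\ge1$, formula \eqref{equ:step} holds as an equality, for some $n,n'\in X'$.
By B$_{j-1}$ we have $g=g^c+g^s\in U_j\otimes X'$. Then
$\partial_{j-1}g^c=\bc_\infty\otimes n+\bc_0\otimes n'$, so $g^c=0$ by A$_{j-1}$.
Thus $n=n'=0$ and $\partial_{j-1}g^s=0$. Finally $g^s=0$, by A$_{j-1}$ if
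$\chi_j\ne1$ and by B$_{j-1}$ if $\chi_j=1$.

\medskip
Claim B$_k$ is the injectivity we needed. The remaining assertions follow from
Theorem~\ref{thm:all}.
\end{proof}

\begin{cor}
Fix $k$. Among the integers $N\le x$ with exactly $k$ prime factors, the
proportion with $r(N)=0$ tends to $1$ as $x\to\infty$.
\end{cor}

\begin{proof}
Let $k\ge2$. There is a constant $M$ such that, if $p_1>M$ and $p_{j+1}>p_j^M$ for
all $j$, then $0<|F(p_1,\dots,p_{j-1})|<p_j$ for every $F$ in
Theorem~\ref{thm:gen}. By Landau's theorem, the integers in question number
$\asymp x(\log\log x)^{k-1}/\log x$, and almost all are squarefree and greater
than $\sqrt x$. For given $p_1<\dots<p_{k-1}$ there are
$O(x/(p_1\cdots p_{k-1}\log x))$ choices of the largest prime $p_k$. If one of the
inequalities fails, then some $p_j$ with $j<k$ lies in $[2,M]$, in
$[p_{j-1},p_{j-1}^M]$ or in $[x^{1/(2kM)},x]$. The sum of $1/p$ over any of these
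intervals is bounded. So the exceptions number $O(x(\log\log x)^{k-2}/\log x)$.
\end{proof}

\section{Level $pq$ case ($p<q$ large primes)}

\begin{thm}\label{thm:pq}
There is a constant $C$ such that for all primes $q>p\ge C$,
$$r(pq)=\begin{cases}
(p-1)(q-1)/4,&\text{if }q=p+2;\\
(q-7)/6,&\text{if }q=p^2\pm p+1;\\
(q-1)/(2e),&\text{if }q=p^2\pm3p+1\text{ and }e\text{ is even};\\
0,&\text{otherwise}.
\end{cases}$$
In the third case, $e$ is the order of $p\pm1$ (with the same sign) in
$\F_q^\times/\{\pm1\}$. We have $d(2,pq)\le B(pq)-r(pq)$, with equality under
Grothendieck's period conjecture.
\end{thm}

\begin{proof}
We show that the $\chi$-part of $\ker\delta$ has dimension 1 in the following
cases, and is zero otherwise:
\begin{enumerate}
\item[(i)] $q=p+2$, and $\chi_p$ and $\chi_q$ are odd;
\item[(ii)] $q=p^2\pm p+1$, $\chi_p=1$, $\chi_q\ne1$ and $\chi_q(p)=1$;
\item[(iii)] $q=p^2\pm3p+1$, $\chi_p=1$ and $\chi_q(p\pm1)=-1$.
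\end{enumerate}
Counting even characters then gives the theorem. It suffices to prove this in the
ultraproduct of any sequence of triples $(p,q,\chi)$ with $p\to\infty$. We use
\S\ref{sec:sqf} with $p_1=p$ and $p_2=q$. Let $g\in V$ be alternating with
$\delta g=0$.

\medskip\noindent
{\bf Step 1. Reduction to marks.}
The proof of Claim B$_1$ for $V_1\otimes\bar V_2$ uses only
Lemmas~\ref{lem:gap} and~\ref{lem:star}, and so needs no hypothesis on $p$ and $q$.
By Lemma~\ref{lem:rho}, $\rho_1\partial g\in\ker\rho_2\subset V_1\otimes U_2$. Hence
$g\in V_1\otimes U_2$. By symmetry, $g\in U_1\otimes U_2$. Write
$g=g^{cc}+g^{cs}+g^{sc}+g^{ss}$ according to the types of the two marks.

Let $\equiv$ denote equality up to terms whose second mark is one of
$\bc_0,\bc_\infty,\bs_0,\bs_\infty$. As in \eqref{equ:step},
\begin{equation}\label{equ:two}
\partial g\equiv\bc_\infty\otimes n+\bc_0\otimes n'
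-\bs_0\otimes t_pn-\bs_\infty\otimes t_p'n',
\end{equation}
where $n,n'\in U_2$ involve none of these four marks. The same holds with $p$ and
$q$ interchanged.

We claim that $g^{cc}$ determines $g$. If $g^{cc}=0$, then the $\bc$-parts $n^c$
and $n'^c$ vanish. So $\partial g^{sc}\equiv0$, and $g^{sc}=0$ by
Lemma~\ref{lem:star}. By symmetry $g^{cs}=0$. Then $n=n'=0$, and
Lemma~\ref{lem:star} gives $g^{ss}=0$ if $\chi_q\ne1$. The same follows by
symmetry if $\chi_p\ne1$. If $\chi=1$, then $g^{ss}$ is both invariant and
alternating, hence zero.

\medskip\noindent
{\bf Step 2. The shape of $g^{cc}$ and $g^{sc}$.}
Let $h$ be $g^{cc}$, or $g^{sc}$ if $\chi_p\ne1$. It is a finitely supported
function of $(\lambda,\mu)\in\PP^1(K_1)\times\PP^1(K_2)$. By \eqref{equ:two},
$\partial h$ vanishes unless $\lambda$ or $\mu$ is 0 or $\infty$.

Let $(\lambda,\mu)$ be in the support of $h$. Then $\lambda$ and $\mu$ are distinct
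points of $\PP^1(\Q)$. Otherwise we could grade the $\GL_2(\Z)$-orbit of the pair
by one of its coordinates and apply Lemma~\ref{lem:star}. In particular the pair
has finite stabilizer.

Let $\Theta$ be the Farey triangle with vertices $0,\infty,-1$; its stabilizer is
$W$. Consider the finite set of triangles $\gamma\Theta$ such that
$\gamma^{-1}(\lambda,\mu)$ is in the support of $h$. It is closed under crossing
any side that does not end at $\lambda$ or $\mu$. The triangles reached from
$\Theta$ in this way form a polygon all of whose sides end at $\lambda$ or $\mu$.
This polygon is a triangle with $\lambda,\mu$ among its vertices, or a
quadrilateral with $\lambda,\mu$ as opposite vertices. So $h$ is supported on the
$W$-orbits of $(0,\infty)$, $(-1,1)$ and $(1,-1)$.

The last two pairs are exchanged by $\vep$, and $\partial h$ vanishes at them.
Hence $h$ is determined by its coefficients at $(0,\infty)$ and $(-1,1)$. Call
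these coefficients $\alpha$ and $\beta$ when $h=g^{cc}$.

The reflection $(x,y)\mapsto(y,x)$ multiplies $\bc_{-1}\otimes\bc_1$ by
$\chi_q(-1)$, and $\bs_{-1}\otimes\bc_1$ by $\chi(-1)=1$. Therefore $\beta=0$
unless $\chi_p$ and $\chi_q$ are odd, and $g^{sc}$ is supported on $W(0,\infty)$
when $\chi_p\ne1$.

The pairs $(\infty,\mu)$ in the three orbits have $\mu=0,-1,-1/2$. So the support
of $n^c$ consists of $\pm1$ if $\alpha\ne0$, together with $\pm1/2$ if $\beta\ne0$.
The support of $n'^c$ consists of the reciprocals of these numbers.

\medskip\noindent
{\bf Step 3. The case $\chi_p\ne1$.}
The coefficient of $\bs_0\otimes\bc_\mu$ in $\partial g^{sc}$ vanishes for
$\mu\ne0,\infty,\pm1$. By \eqref{equ:two}, $t_pn^c$ is supported in $\{\pm1\}$.
Thus $\alpha\ne0$ implies $p\equiv\pm1\pmod q$, which is impossible. Likewise
$\beta\ne0$ implies $p\equiv\pm2\pmod q$, that is, $q=p+2$. So the kernel has
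dimension at most 1, and is zero outside case (i).

The same argument with $p$ and $q$ interchanged shows that
\begin{equation}\label{equ:cong}
q\equiv\pm1\pmod p\qquad\text{if }\chi_q\ne1\text{ and }\alpha\ne0.
\end{equation}

\medskip\noindent
{\bf Step 4. The case $\chi=1$.}
Here $\beta=0$. Suitably normalized, the valuation at a prime above $p$ sends
$[x]$ to 1 if $x$ has order $p$, and to 0 otherwise; similarly for $q$. Regard $g$
as a function, with $\bs=\one_{(0,0)}$. Applying the two valuations to
$\delta g=0$ shows that the sum of $\partial g(x,y)$, over $x$ of order $p$ and $y$
of order $q$, is zero. The only product of marks that is non-zero at these points
is $\bc_\infty\otimes\bc_0$, and its coefficient in $\partial g$ is $-2\alpha$.
So $g=0$.

\medskip\noindent
{\bf Step 5. The case $\chi_p=1$, $\chi_q\ne1$.}
Again $\beta=0$, so the kernel has dimension at most 1. Suppose $\alpha\ne0$. Let
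$\theta\ne\pm1$ be the class of $p$ in $K_2$, and assume for the moment that
$\theta^2\ne-1$. Write $g^{sc}=\bs\otimes f$ with $f=\sum f_\mu\bc_\mu$. Since $f$
is alternating, for $\mu\in K_2$ we have
\begin{equation}\label{equ:f}
f_{-1-\mu}=-f_\mu,\qquad f_{1/\mu}=-\chi_q(\mu)f_\mu\ \ (\mu\ne0),\qquad
(\partial f)_\mu=f_\mu+f_{-\mu}=f_\mu-f_{\mu-1}.
\end{equation}
By \eqref{equ:two}, the support of $\partial f$ in $K_2^\times$ is exactly
$\{\pm\theta,\pm1/\theta\}$.

As $f$ has finite support, $\partial f$ sums to zero over each coset of $\Z$. Apply
this to the cosets of $\theta$ and $1/\theta$. Either one of $\theta\pm1/\theta$ is
an integer, or both $2\theta$ and $2/\theta$ are. In the latter case
$\theta=\pm2^{\pm1}$. Then $f_2=f_3=\dots=0$ and $f_1=-f_1$, contradicting
$(\partial f)_2\ne0$. So $\theta$ is a unit in a quadratic field.

The support of $f$ contains $\theta$ or $-\theta$. Each irrational $\mu$ in it lies
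in $\pm\theta+\Z$, and so is an algebraic integer of $\Q(\theta)$. By
\eqref{equ:f} the same is true of $1/\mu$ and $-1/(1+\mu)$. Thus $\mu$ and $1+\mu$
have norm $\pm1$, and the minimal polynomial of $\mu$ is
$$x^2+x+1,\qquad x^2+3x+1,\qquad x^2+x-1\qquad\text{or}\qquad x^2-x-1.$$
The irrational part of the support is therefore the $W$-orbit of a primitive cube
root of unity $\omega$, or the $W$-orbit of a root $\tau$ of $x^2-x-1$.

In the first case $\theta=\pm\omega^{\pm1}$. Since $1/\omega=-1-\omega$,
\eqref{equ:f} gives $\chi_q(\omega)=1$. In the second case
$(\partial f)_{\tau^2}=f_{-\tau^2}\ne0$, so $\theta=\pm\tau^{\pm2}$. Then
$0=(\partial f)_\tau=f_\tau-f_{1/\tau}$, which gives $\chi_q(\tau)=-1$.

Including the case $\theta^2=-1$, we have shown that $p^2+ap+1=bq$ with
$a\in\{0,\pm1,\pm3\}$ and $b$ a positive integer. By \eqref{equ:cong}, $q\ge2p-1$
and $b\equiv\pm1\pmod p$. As $b<p-1$, we get $b=1$, and then $a\ne0$ by parity. If
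$a=\pm1$, we may take $\omega=\pm p$ and are in case (ii). If $a=\pm3$, we may take
$\tau=\mp p-1$ and are in case (iii).

\medskip\noindent
{\bf Step 6. Construction of the relations.}
Write elements of $A=\F_p\times\F_q$ as $(a|b)$. Below, $s$ runs over $\F_p$ and
$t$ over $\F_q$. Put
$$u(a)=[a|0],\quad v(b)=[0|b],\quad\ell_p=\sum_su(s),\quad\ell_q=\sum_tv(t),\quad
\ell=\ell_p+\ell_q.$$
Let $\tilde u,\tilde v$ agree with $u,v$, except that $\tilde u(0)=\ell_q$ and
$\tilde v(0)=\ell_p$. Then $\sum_t[a|t]=\tilde u(qa)$ and
$\sum_s[s|b]=\tilde v(pb)$ for all $a,b$. Define
$$X(a,b)=\sum_s\{(a|b),(s|0)\}\quad(b\ne0),\qquad
Y(a,b)=\sum_t\{(a|b),(0|t)\}\quad(a\ne0).$$
Formula \eqref{equ:delta} gives
\begin{align*}
\delta X(a,b)&=(v(pb)-\ell)\wedge[a|b]+\sum_s\tilde u(s-a)\wedge[s|b],\\
\delta Y(a,b)&=(u(qa)-\ell)\wedge[a|b]+\sum_t\tilde v(t-b)\wedge[a|t].
\end{align*}

\emph{Case} (i). Put $\langle x,y\rangle=\{x,y\}-\{x,-y\}$, so that
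$\delta\langle x,y\rangle=([x+y]-[x-y])\wedge([x]-[y])$. For $a,b\ne0$ let
$Q(a,b)$ be the sum over $s,t$ of the $\langle x,y\rangle$ with $x+y=(a|t)$ and
$x-y=(s|b)$. Since $p\equiv-2\pmod q$ and $q\equiv2\pmod p$,
$$\delta Q(a,b)=\sum_t[a|t]\wedge\bigl(\tilde v(t+b)-\tilde v(t-b)\bigr)
-\sum_s[s|b]\wedge\bigl(\tilde u(s+a)-\tilde u(s-a)\bigr).$$
Now put
\begin{equation}\label{equ:twin}
\Xi(a,b)=Q(a,b)+X(a,b)-X(-a,b)+Y(a,-b)-Y(a,b)+\langle(a|b),(a|{-b})\rangle.
\end{equation}
In $\delta$ of the first five terms the sums over $s$ and $t$ cancel, leaving
$(v(2b)-u(2a))\wedge([a|b]-[a|{-b}])$. The last term cancels this, so
$\delta\Xi(a,b)=0$. The vector $\sum\chi_p(a)\chi_q(b)\Xi(a,b)$ equals
$\bc_{-1}\otimes\bc_1-\bc_1\otimes\bc_{-1}$ plus products of marks with a factor of
type $\bs$. For odd $\chi_p,\chi_q$, its alternating part has $\beta\ne0$.

\emph{Cases} (ii) \emph{and} (iii). Here $q\equiv1\pmod p$ and $\chi_q(p)=1$. For
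$b\ne0$ put $T(b)=\sum_{s,t}\{(0|t),(s|b)\}$. Then
$$\delta T(b)=\ell_q\wedge v(pb)+\sum_s[s|b]\wedge\tilde u(s)
+\sum_t\tilde v(p(t+b))\wedge v(t),$$
and hence
$$\delta\bigl(T(b)+X(0,b)\bigr)=\ell_q\wedge(v(pb)-v(b))+v(pb)\wedge v(b)
+\sum_tv(p(t+b))\wedge v(t).$$
Multiplying by $\chi_q(b)$ and summing over $b$ gives $R_1(p)+R_2(p)$, where
$$R_1(z)=\sum_b\chi_q(b)\,v(zb)\wedge v(b),\qquad
R_2(z)=\sum_{b,t}\chi_q(b-zt)\,v(b)\wedge v(t).$$
Both $R_i$ are even functions. If $\chi_q(z)=\pm1$ and $z\ne-1$, then
$R_i(1/z)=-\chi_q(z)R_i(z)$, and
$$R_i(z)-R_i(z+1)+\chi_q(z)R_i(1+1/z)$$
equals $\delta(\bs\otimes\bs_z)$ for $i=1$ and $\delta(\bs\otimes\bc_z)$ for $i=2$.
These identities follow from \eqref{equ:delta} by changing the summation
variables. In case (ii), take $z=\omega=\pm p$; the expression is then $3R_i(p)$.
In case (iii), take $z=\tau$, so that $z+1=\mp p$ and $1+1/z=z$; the expression is
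then $-R_i(p)$.

So $\sum\chi_q(b)(T(b)+X(0,b))$ can be corrected by a multiple of
$\bs\otimes(\bs_z+\bc_z)$ to an element of $\ker\delta$. Its $cc$-component is
$\bc_0\otimes\bc_\infty$, so its alternating part has $\alpha\ne0$. This finishes
the proof.
\end{proof}

\begin{rem}
We have $r(pq)>0$ for every pair of twin primes, for example at level 143. For
$p=3,5$ this follows from Theorem~\ref{thm:all}. For $p\ge11$, work modulo the
first relation in \eqref{equ:D}. Multiplication by $(-1|1)$ negates
\eqref{equ:twin} and fixes all distribution relations. The free $W$-orbit of
$((3|3),(-1|1))$ occurs exactly once in $\Xi(2,2)$. Hence $\Xi(2,2)\ne0$ in $\calD$.
\end{rem}

The constant in Theorem~\ref{thm:gen} depends on $k$, and our method does not
reach a typical integer $N$, which has about $\log\log N$ prime factors. We expect
the following, but have not proved it.

\begin{conj}
The levels $N$ with $r(N)=0$ have positive density.
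\end{conj}

\end{document}
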